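# Rigid orthogonal surfaces and 3-polytopes: a short proof without Schnyder woods or Steinitz's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cp-orders of rigid suspended orthogonal surfaces in $\mathbb R^3$ are the face lattices of 3-polytopes with one facet removed, or with one vertex of degree three and its incident faces removed. We give a short direct proof of both directions. One formula places the vertices of a 3-connected plane graph on a surface that is already rigid. Conversely, exponentiating the coordinates of a rigid surface gives the required polytope, after one application of the implicit function theorem. Steinitz's theorem is not used, and follows as a corollary.

## 1. Introduction

### The theorem

We use the definitions of Felsner and Kappes [FK]. Write $p\le q$ if $p_i\le q_i$ for all $i$, and $p\ll q$ if $p_i<q_i$ for all $i$. The join $\vee$ and the meet $\wedge$ are the coordinatewise maximum and minimum.

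Let $V\subset[0,\infty)^3$ be a finite antichain, whose elements we call *vertices*. We assume that $V$ is *suspended*: for $i=1,2,3$ it contains a point $a_i$ on the positive $i$-th axis. Every other vertex then has smaller $i$-th coordinate than $a_i$. Put
$$D(p)=\{v\in V: v\le p\},$$
and call $p$ *free* if no vertex $v$ satisfies $v\ll p$. The *orthogonal surface* $S$ of $V$ is the boundary of $V+[0,\infty)^3$. It consists of the free points $p\in\mathbb R^3$ with $D(p)\neq\emptyset$.

The *tight sets* at $p\in S$ are the nonempty sets
$$T_p(v)=\{i: v_i=p_i\},\qquad v\in D(p).$$
Let $U_i$ be the set of points of $S$ at which $\{i\}$ is a tight set. Its closure $\overline{U_i}$ is the union of the *flats of colour $i$*. A point is *characteristic* if it lies in $\overline{U_1}\cap\overline{U_2}\cap\overline{U_3}$. The *cp-order* is the set of characteristic points under $\le$, with a bottom and a top element added. The surface is *rigid* if $D(u\vee v)=\{u,v\}$ whenever $u,v\in V$ and $u\vee v$ is characteristic.

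**Theorem** ([FK, Theorem 4], the precise form of [FK, Theorem 3]). *A poset is isomorphic to the cp-order of a rigid suspended orthogonal surface in $\mathbb R^3$ if and only if it is obtained from the face lattice of a 3-polytope by removing either*

*(a) one facet, or*

*(b) one vertex of degree three, together with the edges and facets containing it.*

### Earlier proofs

The generic case goes back to Scarf [Sca] and Schnyder [Sch]; see also [BPS]. Barrera-Cruz and Haxell [BH] gave a short proof of Schnyder's theorem. Miller [M] introduced rigidity and proved that 3-connected planar maps have rigid embeddings, which strengthens the Brightwell–Trotter theorem [BT]. Felsner [F] proved Miller's conjecture that every Schnyder wood is carried by a rigid surface. The simplest proof of the existence of rigid embeddings that I know is that of Felsner and Zickfeld [FZ].

The resulting proof of the Theorem, surveyed in [FK, §2], has five parts:

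1. Construct a Schnyder wood of a 3-connected plane graph.
2. Develop its trees, paths and regions, and show that the region vectors generate a surface carrying the graph.
3. Modify this surface to make it rigid.
4. Conversely, show that a rigid surface carries a plane graph with a Schnyder wood, and deduce 3-connectivity.
5. Apply Steinitz's theorem to obtain a polytope.

### What is new

The statement is known, and the contribution is the proof. To my knowledge, both of its main steps are new.

* Section 3 replaces parts 1–3 by one induction. It adds vertices in a canonical ordering and places them by formula (2). No later modification is needed.
* Section 4 replaces parts 4 and 5. Rigidity implies that the incidences of each colour between vertices and maxima form a forest. This is what is needed to solve the coplanarity equations of the polytope.

Canonical orderings are due to de Fraysseix, Pach and Pollack [FPP] and to Kant [K]. We prove the version we need. They were used for the related problem of box contact representations in [A+]. Exponentiating coordinates is the idea behind the proof of Scarf's theorem in [BPS] and the hull complex of [BS]. In the generic case the facets are simplices, so there are no coplanarity equations to solve.

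We do not reprove the further results of [F, FZ] on prescribed Schnyder woods and running time, which are not part of the Theorem.

### Standard facts

We identify edges and faces of a plane graph with their vertex sets, and call vertices, edges and faces *cells*. The graph of a 3-polytope is a 3-connected plane graph whose faces are the facets [Z]. We use three textbook facts about a 3-connected plane graph $G$; see [D, T].

* **(G1)** Each face is bounded by an induced cycle whose deletion leaves a connected graph. Since all degrees are at least 3, deleting any subset of a face also leaves a connected graph.
* **(G2)** The cells are exactly the nonempty intersections of faces. No face contains another, and each edge is the intersection of its two faces.
* **(G3)** If the vertex set is partitioned into two connected sets, the edges between them form a cycle of the dual graph.

## 2. It suffices to match maxima with faces

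The first lemma condenses the analysis of flats in [FK, §4.2].

**Lemma 1.** *A point $p\in S$ lies in $\overline{U_i}$ if and only if $i$ belongs to an inclusion-minimal tight set at $p$. In that case some $q\in U_i$ has $q\ge p$ and $q_i=p_i$.*

*Proof.* Let $T=T_p(v)$ be minimal, with $i\in T$. Obtain $q$ from $p$ by adding a small $\varepsilon>0$ to the coordinates in $T\setminus\{i\}$. A vertex $w\ll q$ would satisfy $w\le p$ and $T_p(w)\subseteq T\setminus\{i\}$, contrary to minimality. So $q\in S$ and $T_q(v)=\{i\}$. Letting $\varepsilon\to0$ gives $p\in\overline{U_i}$.

Conversely, let $p\in\overline{U_i}$. Take $q\in U_i$ so close to $p$ that all strict inequalities $w_j<p_j$ and $w_j>p_j$, for $w\in V$, also hold for $q$. Let $T_q(v)=\{i\}$. Then $v\le p$. Any $w\in D(p)$ with $T_p(w)\subseteq T_p(v)\setminus\{i\}$ would satisfy $w\ll q$. Hence every minimal tight set inside $T_p(v)$ contains $i$. ∎

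Thus $p\in S$ is characteristic exactly when its minimal tight sets cover $\{1,2,3\}$. In particular, every vertex is characteristic.

Call a maximal free point of $[0,\infty]^3$ a *peak*. Every free point of $[0,\infty]^3$ lies below a peak: raise its coordinates in turn as far as possible. There are three *outer* peaks,
$$O_1=(0,\infty,\infty),\qquad O_2=(\infty,0,\infty),\qquad O_3=(\infty,\infty,0).$$
All other peaks are *inner*. An inner peak $M$ has positive coordinates, and they are finite because no $a_i$ satisfies $a_i\ll M$. Since no coordinate of $M$ can be raised, each of $\{1\},\{2\},\{3\}$ is a tight set at $M$. So $M$ is characteristic and $|D(M)|\ge3$.

Every characteristic point $p$ satisfies (compare [LS])
$$p=\bigvee D(p)\qquad\text{and}\qquad p=M^1\wedge M^2\wedge M^3\ \text{ for some peaks } M^i,\text{ not all outer.}\tag{1}$$
The first equation holds because the tight sets cover $\{1,2,3\}$. For the second, let $M^i$ be a peak above the point $q\in U_i$ given by Lemma 1. Then $M^i_i=q_i=p_i$, since otherwise a vertex $v$ with $T_q(v)=\{i\}$ would satisfy $v\ll M^i$. If all three peaks were outer, $p$ would be the origin, which is not on $S$.

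Let $G$ be a 3-connected plane graph with vertex set $V\cup\{\omega\}$, where $\omega$ is an extra vertex. Say that $V$ *fits* $G$ if the faces of $G$ are exactly the sets
$$D(M)\quad(M\text{ an inner peak})\qquad\text{and}\qquad D(O_i)\cup\{\omega\}\quad(i=1,2,3).\tag{$*$}$$

**Lemma 2.** *If $V$ fits $G$, then $p\mapsto D(p)$ is an order isomorphism from the characteristic points onto the cells of $G$ that avoid $\omega$. Moreover, $S$ is rigid.*

*Proof.* By (1), the map is an order embedding, and each $D(p)$ is an intersection of faces, at least one of which avoids $\omega$. So $D(p)$ is a cell avoiding $\omega$.

Vertices and faces avoiding $\omega$ are clearly in the image. An edge $\{u,v\}\subseteq V$ equals $D(M)\cap D(M')$ for two peaks $M,M'$. So $p=u\vee v$ is free and $D(p)=\{u,v\}$. The two tight sets at $p$ cover $\{1,2,3\}$. Neither contains the other, because $u$ and $v$ are incomparable. Hence $p$ is characteristic.

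If $S$ is not rigid, then $D(p)$ is a face for some characteristic point $p=u\vee v$. One of $u,v$ agrees with $p$ in two coordinates; say $u_1=p_1$ and $u_2=p_2$. Let $w,w'$ be the neighbours of $u$ on this face, with $w_3\le w'_3$. Then $w\le u\vee w'$. This contradicts $D(u\vee w')=\{u,w'\}$. ∎

## 3. From a graph to a surface

**Proposition 3.** *Let $G$ be a 3-connected plane graph with a vertex $\omega$ of degree three. Its other vertices can be placed in $\mathbb R^3$ so that they form a suspended antichain that fits $G$.*

Let $a_1,a_2,a_3$ be the neighbours of $\omega$, and let $F_i$ be the face at $\omega$ that misses $a_i$. We place the vertices level by level. Seen from above, the placed vertices that still need a neighbour will form a staircase, with one corner for each unfinished face.

### The order of insertion

A *stage* is a partition of the vertices of $G$ into connected sets $A\supseteq F_3-\omega$ and $B\ni\omega$. By (G3), the *cut edges* between $A$ and $B$ can be listed as
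$$a_2\omega=e_0,\ e_1,\ \dots,\ e_m,\ e_{m+1}=a_1\omega,$$
where $e_j$ and $e_{j+1}$ lie on a common face $g_j$. Here $g_0=F_1$ and $g_m=F_2$. The faces $F_3,g_0,\dots,g_m$ are distinct, each has exactly two cut edges, and no other face has any. Let $c_j$ be the end of $e_j$ in $A$.

**Lemma 4.** *If $B\ne\{\omega\}$, there are a path $X=u_1\dots u_k$ in $B-\omega$ and indices $1\le l<r\le m$ such that:*

* *$B-X$ is connected;*
* *the edges between $X$ and $A$ are $e_l,\dots,e_r$, and $c_l,\dots,c_r$ are distinct;*
* *either $k=1$, or $r=l+1$ and $c_lu_1\dots u_kc_r$ is a path on the boundary of $g_l$.*

*Proof.* The vertex $\omega$ is a leaf of $G[B]$. If $G[B]$ is the single edge $\omega a_3$, let $Z$ be this edge and let $z=\omega$. Otherwise let $Z$ be an end block of $G[B]$ other than $\omega a_3$, and let $z$ be its cut vertex. We will choose $X\subseteq Z-z$ with at least two neighbours in $A$ and with $Z-X$ connected. Then $B-X$ is connected too.

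If $Z$ is an edge $zu$, take $X=\{u\}$.

Otherwise $Z$ is 2-connected, and $A$ lies in a face of $Z$ bounded by a cycle $C$. We have $z\in C$, since $z$ is joined to $A$ through $\omega$ by a path that avoids $Z-z$. Thus every edge leaving $Z$ starts on $C$. By 3-connectivity, $Z-z$ has at least two neighbours in $A$. Let $X=u_1\dots u_k$ be a shortest subpath of $C-z$ with at least two neighbours in $A$.

If $k\ge2$, minimality shows that there are just two edges from $X$ to $A$. They start at $u_1$ and $u_k$ and have distinct ends in $A$. No other edge leaves $X$ on the side of $C$ containing $A$. So these two edges and $X$ form a path on the boundary of a face, which must be some $g_l$ with $0<l<m$.

For every $k$, then, $G-X$ is connected by (G1). A path in $G-X$ from a vertex of $Z-X$ to $A$ must meet $C-X$ before leaving $Z$. Since $C-X$ is a path, $Z-X$ is connected.

It remains to identify the edges from $X$ to $A$ when $X=\{u\}$. Two edges from $u$ to $A$ cannot alternate around $u$ with two edges from $u$ to $B-u$, since they would extend to two cycles that cross at $u$ and meet nowhere else. So the edges from $u$ to $A$ are consecutive around $u$. Successive ones share a face, so they form an interval $e_l,\dots,e_r$. ∎

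Moving $X$ from $B$ to $A$ gives a new stage. Each $u_t$ has a neighbour in $B-X$. For $k=1$ this holds because $B$ is connected, and for $k\ge2$ because $g_l$ is induced and all degrees are at least 3. Walking around $X$ shows that $e_l,\dots,e_r$ are replaced in the list by the edges from $X$ to $B-X$: first those at $u_1$, then those at $u_2$, and so on. The faces meeting $X$ are therefore as follows.

* The faces $g_l,\dots,g_{r-1}$ contain $X$ and now lie entirely in $A$. We say they are *closed* in this step.
* The face $g_{l-1}$ meets $X$ only in $u_1$, and $g_r$ meets $X$ only in $u_k$.
* Each face that is new in the list meets the new set $A$ only in the ends of its two cut edges, and these ends lie in $X$.

### The coordinates

*Proof of Proposition 3.* A vertex $v$ placed in step $h$ gets the position $(\pi(v),h)$, where $\pi(v)\in[0,\infty)^2$. At any stage, write $\pi(c_j)=(x_j,y_j)$ for $1\le j\le m$, and put $y_0=x_{m+1}=\infty$. The *corner* of $g_j$ is
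$$\kappa_j=(x_{j+1},\,y_j)\qquad(0\le j\le m).$$
We maintain two invariants.

* **(I1)** $x_1=y_m=0$. For $1\le j<m$, either $c_j=c_{j+1}$, or $x_j<x_{j+1}$ and $y_j>y_{j+1}$.
* **(I2)** For $v\in A$ and $0\le j\le m$, we have $\pi(v)\le\kappa_j$ if and only if $v\in g_j$. We never have $\pi(v)\ll\kappa_j$.

Invariant (I1) alone has the following *staircase property* as a consequence. A vertex among $c_1,\dots,c_m$ never lies strictly below a corner, and it lies below $\kappa_j$ exactly when it equals $c_j$ or $c_{j+1}$. For $j=0$ read only $c_1$ here, and for $j=m$ only $c_m$.

**Step 0.** Take $A=F_3-\omega$, which gives a stage by (G1). Place the vertices of this path, from $a_2$ to $a_1$, at
$$(0,n,0),\ (1,n-1,0),\ \dots,\ (n,0,0).$$
The sequence $c_1,\dots,c_m$ runs through the whole path in order, possibly with repetitions, and $g_j\cap A=\{c_j,c_{j+1}\}$. So (I1) holds, and the staircase property gives (I2).

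**Step $h\ge1$.** Take $X,l,r$ from Lemma 4. Put $\lambda=1$ if $l>1$ and $c_{l-1}=c_l$, and $\lambda=0$ otherwise. Put $\rho=1$ if $r<m$ and $c_{r+1}=c_r$, and $\rho=0$ otherwise. Choose $\varepsilon>0$ so that $k\varepsilon$ is less than every positive difference of coordinates used so far. Define
$$\pi(u_t)=\bigl(x_l+(t-1+\lambda)\varepsilon,\ \ y_r+(k-t+\rho)\varepsilon\bigr),\qquad t=1,\dots,k.\tag{2}$$
These points lie in the square $Q=[x_l,x_l+k\varepsilon]\times[y_r,y_r+k\varepsilon]$. Since $c_l,\dots,c_r$ are distinct, (I1) gives
$$q\ll\kappa_j\qquad\text{for all } q\in Q\text{ and } l\le j<r.\tag{3}$$
In the three checks that follow, indices refer to the stage before the step.

*Check of (I1).* Along $X$ the first coordinate strictly increases and the second strictly decreases. If $l=1$, the first coordinate of $u_1$ is $0$. If $l>1$, it exceeds $x_{l-1}$ by the choice of $\lambda$, and the second coordinate of $u_1$ is less than $y_l\le y_{l-1}$ by (3). The other end of $X$ is symmetric.

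*Check of (I2).* For vertices of $X$, the claim follows from the staircase property and the list of faces meeting $X$.

For old vertices, we need only examine corners that are new or have moved. A face new in the list has its corner in $Q$. By (3) and the old (I2), no old vertex lies below such a corner, as required.

The corner of $g_{l-1}$ moves only if $\lambda=1$, and then it moves from $\pi(c_l)$ to $\pi(c_l)+(\varepsilon,0)$. By the choice of $\varepsilon$, the set of old vertices below it is still $g_{l-1}\cap A=\{c_l\}$, and $c_l$ is not strictly below it. The face $g_r$ is symmetric. No other corner moves. In particular, corners never decrease.

*Closed faces.* For each face $g=g_j$ closed in this step, put $M_g=(\kappa_j,h)$. All later vertices have height greater than $h$. So (I2) and (3) show that, in the final placement,
$$M_g\text{ is free}\qquad\text{and}\qquad D(M_g)=(g\cap A)\cup X=g.\tag{4}$$

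**The final placement.** The process ends with $B=\{\omega\}$, $m=1$ and $c_1=a_3$. Every face avoiding $\omega$ has then been closed. By (I1), $\pi(a_3)=(0,0)$, so each $a_i$ lies on the positive $i$-th axis. Also $D(O_i)=F_i-\omega$, by (I2) for $i=1,2$ and by Step 0 for $i=3$.

For distinct $u,v\ne\omega$, some face contains $v$ but not $u$. The corresponding point $M_g$ or $O_i$ lies above $v$ but not above $u$. Hence the positions are distinct and form a suspended antichain.

We claim that every free point $q\in[0,\infty]^3$ lies below some $M_g$ or $O_i$. If $q_3=0$, then $q\le O_3$. Otherwise consider the stage at which $A$ consists of the vertices of height less than $q_3$. Let $j\ge0$ be least with $q_1\le x_{j+1}$. If $j>0$, then $x_j<q_1$, so $q_2\le y_j$ because $q$ is free. In either case $(q_1,q_2)\le\kappa_j$. If $j=0$ or $j=m$, this gives $q\le O_1$ or $q\le O_2$. Otherwise $g_j$ is closed in a later step $h\ge q_3$. Its corner does not decrease in the meantime, so $q\le M_{g_j}$. This proves the claim.

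Consequently every inner peak is some $M_g$. Conversely, each $M_g$ is free, so it lies below a peak, which is some $M_{g'}$ or $O_i$. Since no face contains another, that peak is $M_g$ itself. By (4), the antichain fits $G$. ∎

**Example.** For the cube, the construction can place the seven vertices other than $\omega$ at
$$(0,2,0),\,(1,1,0),\,(2,0,0);\qquad(0,\tfrac43,1),\,(\tfrac13,1,1);\qquad(\tfrac13,0,2);\qquad(0,0,3).$$
The inner peaks are $(1,2,1)$, $(2,1,2)$ and $(\tfrac13,\tfrac43,3)$. Each dominates the four vertices of one square.

## 4. From a surface to a polytope

Let $\Gamma_i$ be the bipartite graph that joins an inner peak $M$ to a vertex $v\in D(M)$ whenever $T_M(v)=\{i\}$.

**Lemma 5.** *Let $S$ be rigid. Every pair $(v,M)$ with $M$ an inner peak and $v\in D(M)$ is an edge of exactly one $\Gamma_i$. Each $\Gamma_i$ is a forest.*

*Proof.* Suppose that $T_M(v)\supseteq\{1,2\}$, say. Take $w$ with $T_M(w)=\{3\}$. Then $M=v\vee w$ is characteristic and dominates at least three vertices, contrary to rigidity. This proves the first claim.

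Suppose that $\Gamma_3$, say, contains a cycle. All its nodes have the same third coordinate $h$. Among the elements of $V$ on the cycle, choose $v$ with $v_2$ largest. Let $M,M'$ be its neighbours on the cycle, with $M_1<M'_1$, and let $u$ be the other neighbour of $M$ on the cycle. Then
$$u_1,v_1<M_1\qquad\text{and}\qquad u_2\le v_2<M'_2.$$

Among the vertices $w$ with $T_M(w)=\{1\}$, choose one with $w_2$ least. We have $w_1<M'_1$ and $w_3<h$, so $w_2\ge M'_2$ because $M'$ is free. Therefore the point
$$p=v\vee w=(M_1,w_2,h)\le M$$
lies on $S$ and dominates the three distinct vertices $u,v,w$.

We have $T_p(v)=\{3\}$ and $T_p(w)=\{1,2\}$, and both sets are minimal. Indeed, a vertex with tight set $\{1\}$ at $p$ would contradict the choice of $w$, and a vertex with tight set $\{2\}$ would lie strictly below $M$. By Lemma 1, $p$ is characteristic. This contradicts rigidity. ∎

**Proposition 6.** *If $S$ is rigid, then $V$ fits the graph of a 3-polytope in which $\omega$ has degree three.*

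*Proof.* Reparametrizing the axes by increasing bijections that fix $0$, we may assume that all vertices have integer coordinates. Then so do all inner peaks.

**Solving the incidence equations.** Introduce a parameter $s>0$ and unknowns $\alpha_{v,i}$ and $\beta_{M,i}$. For each vertex $v$ and inner peak $M$, define $\hat v,\hat M\in\mathbb R^3$ by
$$\hat v_i=\begin{cases}\alpha_{v,i}\,s^{-v_i}&\text{if }v_i>0,\\ 0&\text{if }v_i=0,\end{cases}\qquad\qquad \hat M_i=\beta_{M,i}\,s^{M_i}.$$
Consider the system
$$\langle\hat M,\hat v\rangle=\sum_{i:\,v_i>0}\alpha_{v,i}\,\beta_{M,i}\,s^{M_i-v_i}=1\qquad(M\text{ inner},\ v\in D(M)).\tag{5}$$
It is polynomial in $\alpha,\beta,s$. By Lemma 5, at $s=0$ it consists of one equation $\alpha_{v,i}\beta_{M,i}=1$ for each edge $vM$ of each forest $\Gamma_i$. Setting all unknowns to $1$ solves these equations.

At this solution, the differentials with respect to $(\alpha,\beta)$ are $d\alpha_{v,i}+d\beta_{M,i}$. They are linearly independent: different forests use different unknowns, and every nonempty set of edges in a forest has a leaf, whose unknown occurs only once. By the implicit function theorem, (5) has solutions for all small $s>0$, with all $\alpha_{v,i}$ and $\beta_{M,i}$ tending to $1$ as $s\to0$.

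If $v\not\le M$, the sum for $\langle\hat M,\hat v\rangle$ contains a negative power of $s$, so it tends to infinity. We can therefore fix $s$ so small that all unknowns are positive and
$$\langle\hat M,\hat v\rangle\ge1,\quad\text{with equality if and only if } v\in D(M);\tag{6}$$
$$\hat w_i<\hat v_i/3\quad\text{whenever } v,w\in V\text{ and } w_i<v_i.\tag{7}$$

**The polytope.** Use coordinates $(\xi,\tau)\in\mathbb R^3\times\mathbb R$. Let $K$ be the cone generated by the vectors $(\hat v,1)$, labelled $v$, and the vector $(0,-1)$, labelled $\omega$. The generators labelled $a_1,a_2,a_3,\omega$ are linearly independent. For large $N$, the functional $N(\xi_1+\xi_2+\xi_3)-\tau$ is positive on all generators. So $K$ is the cone over a 3-polytope $P$.

The inequalities $\langle\hat M,\xi\rangle\ge\tau$ and $\xi_i\ge0$ are valid on $K$. By (6), they define proper faces whose label sets are exactly the sets $(*)$.

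We show that every facet is one of these faces. Let $\langle b,\xi\rangle\ge\gamma\tau$ define a facet. The generator $\omega$ gives $\gamma\ge0$, and the generators $a_i$ then give $b\ge0$. If $\gamma=0$, some $b_i$ is positive, and the facet is $K\cap\{\xi_i=0\}$.

Otherwise scale so that $\gamma=1$. Let $W\subseteq V$ be the label set of the facet, and put
$$q=(1,1,1)\vee\bigvee W.$$
Suppose that a vertex $w$ satisfies $w\ll q$. For each $i$, either $w_i=0$, or $w_i<v_i$ for some $v\in W$. Since $b_i\hat v_i\le1$ for $v\in W$, (7) shows that $b_i\hat w_i<1/3$ in both cases. Then $\langle b,\hat w\rangle<1$, a contradiction.

So $q$ is free. Its coordinates are positive, so it lies below an inner peak $M$. Thus $W\subseteq D(M)$, and the facet is the face defined by $\hat M$.

Finally, the sets $(*)$ are pairwise incomparable. This holds because $M=\bigvee D(M)$ for inner $M$, and because $D(O_i)\cup\{\omega\}$ contains $\omega$ and exactly those $a_j$ with $j\ne i$. Hence all the sets $(*)$ label facets. Each singleton $\{v\}$ is an intersection of these sets, by (1) applied to $p=v$, and so is $\{\omega\}$. The labels therefore correspond bijectively to the vertices of $P$. So $V$ fits the graph of $P$, and $\omega$ lies in exactly three facets. ∎

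## 5. Proof of the Theorem, and consequences

*Proof of the Theorem.* By Proposition 6 and Lemma 2, the cp-order of a rigid suspended surface has type (b). By Proposition 3 and Lemma 2, every poset of type (b) is such a cp-order.

For type (a), let $F$ be a facet of a 3-polytope $P$. In the plane graph of $P$, put a new vertex $\omega$ inside $F$ and join it to any three vertices of $F$. The new graph is 3-connected. Its cells avoiding $\omega$ are the vertices, edges and facets of $P$ other than $F$. Apply Proposition 3 and Lemma 2 again. ∎

Three known results follow with little extra work.

**The Brightwell–Trotter bound [BT].** The face lattice of a 3-polytope with one facet removed embeds in $(\mathbb R^3,\le)$. It therefore has order dimension at most 3. This uses only Sections 2 and 3.

**Steinitz's theorem.** Let $G$ be a 3-connected plane graph with a vertex of degree three. Proposition 3, Lemma 2 and Proposition 6 produce a 3-polytope with the same cells as $G$. If $G$ has no such vertex, its dual has one by Euler's formula. In that case, realize the dual and take the polar polytope.

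**The criterion for characteristic points in [FK, §4.2].** Lemma 1 and its proof hold for any finite antichain in $\mathbb R^d$. Felsner and Kappes call $V$ *degenerate* if, at some characteristic point, three tight sets meet some pair $\{i,j\}$ in $\{i,j\}$, $\{i\}$ and $\{j\}$, respectively. They prove that, for non-degenerate $V$, a join of vertices $p\in S$ is characteristic if and only if no tight set at $p$ properly contains another.

To deduce this, note that the tight sets at such a point $p$ cover all coordinates. If there is no proper containment, they are all minimal, and $p$ is characteristic by Lemma 1. Conversely, let $p$ be characteristic, with tight sets $T\subsetneq T'$. Choose $i\in T'\setminus T$ and, by Lemma 1, a minimal tight set $T''$ containing $i$. By minimality there is some $j\in T\setminus T''$. Then $T',T'',T$ show that $V$ is degenerate.
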